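\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\riem}{Rm}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cD}{\mathcal D}
\newcommand{\aD}{\overline{\mathcal D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[The transformation theorem for Type I Ricci flows]{A short proof of the transformation theorem for Type I Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

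\begin{abstract}
Gianniotis showed that, along an almost selfsimilar Type I Ricci flow, an almost splitting map can be corrected by a linear transformation at every smaller scale, with Hessian controlled by entropy pinching. We give a short proof. The heat propagator between consecutive dyadic scales is a compact contraction for the weighted Dirichlet energy, and the energy it loses is the Hessian integral. A gap in its singular values gives a one-step inequality, from which the transformations, the Hessian decay and the non-degeneration theorem follow together. The sharp splitting maps that enter the argument are constructed with the help of Wang's Harnack inequality. As in the original proof, the decay exponent depends on how far the flow is from splitting a further line.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Near a Type I singularity, a Ricci flow is modelled on gradient shrinking Ricci solitons. To control the size of the singular set, one has to follow the Euclidean factors of these models from one scale to the next. For non-collapsed Ricci limit spaces this was done by Cheeger--Jiang--Naber \cite{CJN}, building on the transformation theorem of Cheeger--Naber \cite{CN} for harmonic almost splitting maps. Gianniotis \cite{G1} developed the corresponding theory for the heat equation along a Type I Ricci flow, and used it in \cite{G2} to bound the diameter in dimension three; see also \cite{GL}. Fang--Li \cite{FL2}, again following the strategy of \cite{CJN}, proved related results without a curvature assumption, in terms of the square roots of the entropy drops.

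The central result of \cite{G1} is its Geometric Transformation Theorem. It has two assertions, which are proved there by separate contradiction arguments. The existence of the transformations comes from a blow-up at the first bad scale and a Liouville theorem for ancient solutions. The Hessian decay comes from a limit of the non-linear parts of solutions. Both rely on the spectral theory of the drift Laplacian on a non-compact soliton, and on estimates that carry weighted integrals of solutions to the limit.

In this paper we derive both assertions from one elementary inequality, Lemma \ref{lem:step}, which holds on the given compact flow. We also prove the two companion theorems of \cite{G1}, on sharp splitting maps and on non-degeneration. No result of \cite{G1} is used.

\subsection{Results and main ideas}

Throughout, $(M^n,g(t))_{t\in(-2\delta^{-2},0]}$ is a smooth Ricci flow on a closed connected manifold, $p\in M$ and $1\le k\le n$. We always assume that for $t<0$
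\begin{equation}\label{eq:RF}
\max_M|\riem|(\cdot,t)\le \frac{C_I}{|t|},\qquad \nu(g(t),|t|)\ge-\Lambda,
\end{equation}
where $\nu(g,\tau)=\inf_{0<\tau'\le\tau}\mu(g,\tau')$ and $\mu$ is Perelman's functional. These conditions are scale invariant. By the monotonicity of $\nu$, they follow from the hypotheses of \cite[Theorems 1.1--1.3]{G1}.

We write $d_t$ and $B(x,t,r)$ for the distance and the balls of $g(t)$. The conjugate heat kernel measure based at $(x,0)$ is $d\nu_{x,t}=(4\pi|t|)^{-n/2}e^{-f_x(\cdot,t)}d\vol_{g(t)}$, and the pointed entropy is
\[
\cW_x(\tau)=\int_M\big(\tau(\scal+|\nabla f_x|^2)+f_x-n\big)\,d\nu_{x,-\tau}.
\]
The first two definitions below are those of \cite{G1}.

\begin{definition}
A solution $v:M\times(-s^2,0)\to\R^k$ of the heat equation is a $(k,\varepsilon)$-splitting map around $p$ at scale $s$ if, for all $a,b$,
\begin{gather*}
\int_{-s^2}^{-\varepsilon s^2}\int_M|\hess v^a|^2\,d\nu_{p,t}\,dt\le\varepsilon,\\
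\int_{-s^2}^{-\varepsilon s^2}\int_M\big|\langle\nabla v^a,\nabla v^b\rangle-\delta^{ab}\big|^2\,d\nu_{p,t}\,dt\le\varepsilon s^2.
\end{gather*}
\end{definition}

\begin{definition}\label{def:ss}
A flow $(\tilde M,\tilde g(t))_{t<0}$ is $k$-selfsimilar around $\tilde q$ if it is induced by a complete gradient shrinking soliton that splits off $\R^k$ and whose soliton function has a minimum at $\tilde q$.

The flow $g$ is $(k,\varepsilon)$-selfsimilar around $q$ at scale $1$ if there are such a model and an open embedding $F:B(\tilde q,-1,\varepsilon^{-1})\to M$ with $F(\tilde q)=q$ and
\[
|\tilde\nabla^l(F^*g-\tilde g)|_{\tilde g}<\varepsilon\quad(0\le l<\varepsilon^{-1}),\qquad
|d_{\tilde g(t)}(\tilde q,\cdot)-d_t(q,F(\cdot))|<\varepsilon
\]
for $t\in[-\varepsilon^{-1},-\varepsilon]$. At scale $s$, the same is required of $s^{-2}g(s^2t)$.
\end{definition}

Fix $D'=2A+1$, where $A=A(n,C_I)$ is the constant of Lemma \ref{lem:conc}. Any larger value would also do.

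\begin{definition}\label{def:E}
Points $x_0,\dots,x_k\in M$ are independent at scale $s$ if there are no $z_0,\dots,z_k\in\R^{k-1}$ with $\big|d_{-s^2}(x_i,x_j)-|z_i-z_j|\big|<D's$ for all $i,j$. Given $R>0$, the entropy pinching $\cE_s(p)\in[0,+\infty]$ is the infimum of
\[
\sum_{i=0}^k\big(\cW_{x_i}(s^2)-\cW_{x_i}(20s^2)\big)
\]
over all such tuples with $d_{-s^2}(p,x_i)\le Rs$.
\end{definition}

These tuples form a compact set, so a finite infimum is attained. The pinching $\cE^{(k,\mu,\delta,R)}_s(p)$ of \cite[Definition 8.2]{G1} has a number $2T\ge20$ in place of $20$, uses a stronger notion of independence, and imposes a selfsimilarity condition on each $x_i$. Thus, with the same $D'$,
\[
\cE_s(p)\le\cE^{(k,\mu,\delta,R)}_s(p)\qquad\text{for all }\mu,\delta>0,
\]
and the theorems below hold a fortiori for the pinching of \cite{G1}.

\begin{theorem}[Sharp splitting maps]\label{thm:sharp}
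Fix $\varepsilon,R>0$ and let $\delta\le\delta(n,C_I,\Lambda|R,\varepsilon)$. If the flow is $(k,\delta^2)$-selfsimilar at scale $1$ around a point of $B(p,-1,R)$, then there is a $(k,\varepsilon)$-splitting map $v$ around $p$ at scale $1$ with
\[
\int_M|\hess v^a|^2\,d\nu_{p,t}\le C(n,C_I,\Lambda|R,\varepsilon)\,\cE_1(p)
\]
for all $a$ and all $t\in[-1,-\varepsilon]$.
\end{theorem}

The main theorem is the following. We write $r_j=2^{-j}$.

\begin{theorem}[Geometric Transformation Theorem]\label{thm:GTT}
Fix $\varepsilon,\eta,R>0$, let $\delta\le\delta(n,C_I,\Lambda,\eta|R,\varepsilon)$ and let $r\in(0,1)$. Assume the following for every $s\in[r,1]$.
\begin{itemize}
\item[$(\ast)_s$] Around some $q_s\in B(p,-s^2,Rs)$ the flow is $(k,\delta^2)$-selfsimilar and not $(k+1,\eta)$-selfsimilar at scale $s$. Either $q_s=p$, or $\cW_p(\delta s^2)-\cW_p(\delta^{-1}s^2)<\delta$.
\end{itemize}
Let $v$ be a $(k,\delta)$-splitting map around $p$ at scale $1$. Then there are lower triangular matrices $T_s$, $s\in[r,1]$, for which $v_s=T_sv$ has these properties.
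\begin{enumerate}
\item It is a $(k,\varepsilon)$-splitting map around $p$ at scale $s$, and
\[
\frac4{3s^2}\int_{-s^2}^{-s^2/4}\int_M\langle\nabla v_s^a,\nabla v_s^b\rangle\,d\nu_{p,t}\,dt=\delta^{ab}.
\]
\item With $\theta=\theta(n,C_I,\Lambda,\eta)\in(0,1)$ and $C=C(n,C_I,\Lambda,\eta|R)$,
\[
\int_{-s^2}^{-s^2/4}\int_M|\hess v_s^a|^2\,d\nu_{p,t}\,dt
\le C\Big(\delta s^\theta+\sum_{s\le r_j\le1}\Big(\frac s{r_j}\Big)^\theta\cE_{r_j}(p)\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Non-degeneration]\label{thm:nondeg}
If, in the setting of Theorem \ref{thm:GTT}, also $\sum_{r\le r_j\le1}\cE_{r_j}(p)<\delta$, then $v$ itself is a $(k,\varepsilon)$-splitting map around $p$ at every scale $s\in[r,1]$.
\end{theorem}

\begin{remark}[The exponent]
In one respect Theorem \ref{thm:GTT} is weaker than the printed statement of \cite[Theorem 1.2]{G1}, which does not list $\eta$ among the parameters of $\theta$. The proof in \cite{G1}, however, has the same dependence on $\eta$ as ours. It defines $\theta$ by $\tau^{\theta/2}=1/2$, where $\tau=\tau(n,C_I,\Lambda,C_1,\eta)$ is the constant of its Lemma 9.1, obtained from the $\eta$-dependent gap of its Lemma 6.2. The parameter $\eta$ is omitted, without further argument, when $\tau$ is quoted in Lemma 9.2.

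To see where $\eta$ comes from, consider a soliton $N\times\R^k$, along which the entropy is constant. An eigenfunction of $-\Delta_f$ on $N$ with eigenvalue $\frac12+\sigma$, $\sigma>0$, generates a solution whose Hessian integral at scale $s$ is a positive multiple of $s^{4\sigma}$. An exponent free of $\eta$ therefore calls for a lower bound on $\sigma$ that persists when $N$ is very close to splitting a line. Such a bound is proved neither in \cite{G1} nor here.
\end{remark}

The proof of Theorem \ref{thm:GTT} starts from the identity
\[
\int_M|\nabla u|^2d\nu_{p,-s^2}-\int_M|\nabla u|^2d\nu_{p,-s^2/4}=2\int_{-s^2}^{-s^2/4}\int_M|\hess u|^2d\nu_{p,t}\,dt
\]
for solutions of the heat equation. Write the singular values of the propagator from $-s^2$ to $-s^2/4$, in the Dirichlet norms, as $\sqrt{1-\lambda_i(s)}$. Geometry supplies two facts, each concerning one scale: $\lambda_k(s)$ is small and at most $C\cE_s(p)$, and $\lambda_{k+1}(s)\ge\gamma>0$. Now split a solution into its component along the first $k$ singular vectors and a remainder. The remainder contracts by $\sqrt{1-\gamma}$, by the definition of singular values, and the other component has Hessian integral of order $\lambda_k(s)$. This gives a scalar recursion for every linear combination of the $v^a$. The matrices $T_s$ appear only at the end, from Gram--Schmidt.

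Compactness is still used for the two facts above. But we need no Liouville theorem, no spectral theory on solitons, no convergence of the entropy, no pointwise Gaussian bounds and no hypercontractivity theorem.

Several ingredients come from earlier work. The division into a linear and a non-linear part is from \cite{CJN,G1}; what changes here is that the propagator chooses the linear part. Eigenvalues of the drift Laplacian of a time slice were related to splitting by Colding--Minicozzi \cite{CM} and Fang--Li \cite[Appendix C]{FL1}. The compactness argument for our gap adapts that of \cite[Lemma 6.2]{G1}, and the recursion is a discrete relative of the comparison of neutral and stable modes in Merle--Zaag \cite{MZ}. For Theorem \ref{thm:sharp} we follow \cite{G1} in evolving differences of the potentials $f_{x_i}$ and estimating their Hessians by the Lichnerowicz heat equation; compare \cite{Bam,HJ}. The change of base point, however, is done with the Harnack inequality of F.-Y.~Wang \cite{Wang}.

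\subsection{Structure of the paper}
Section \ref{sec:prelim} recalls standard facts. Section \ref{sec:heat} contains the estimates for the heat equation, and Section \ref{sec:limits} describes limits of almost selfsimilar flows. Theorems \ref{thm:sharp}, \ref{thm:GTT} and \ref{thm:nondeg} are proved in Sections \ref{sec:construction}, \ref{sec:GTT} and \ref{sec:nondeg}. We may and do assume that $\varepsilon,\eta\le1/4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The heat equation and the entropy}
Let $\Box=\partial_t-\Delta$. A \emph{solution} always means a solution of $\Box u=0$, and $P_{t_0,t}\phi$ is the value at time $t$ of the solution that equals $\phi$ at time $t_0$. Along a Ricci flow, solutions satisfy
\begin{equation}\label{eq:bochner}
\Box|\nabla u|^2=-2|\hess u|^2,\qquad \partial_t\hess u=\Delta_L\hess u,
\end{equation}
where $\Delta_L$ is the Lichnerowicz Laplacian; see \cite{CLN}. The first identity and Kato's inequality give $|\nabla P_{t_0,t}\phi|\le P_{t_0,t}|\nabla\phi|$. By duality, $\frac d{dt}\int h\,d\nu_{x,t}=\int\Box h\,d\nu_{x,t}$ for smooth $h$, so
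\begin{equation}\label{eq:dual}
\int_MP_{t_0,t}\phi\,d\nu_{x,t}=\int_M\phi\,d\nu_{x,t_0}=P_{t_0,0}\phi(x).
\end{equation}
As $(P_{t_0,t}\phi)^2\le P_{t_0,t}(\phi^2)$, the map $P_{t_0,t}:L^2(\nu_{x,t_0})\to L^2(\nu_{x,t})$ is a contraction.

We use the Poincar\'e inequality of Hein--Naber \cite[Theorem 1.10]{HN}: for Lipschitz $\phi$,
\begin{equation}\label{eq:poincare}
\int_M\Big(\phi-\int_M\phi\,d\nu_{x,t}\Big)^2d\nu_{x,t}\le2|t|\int_M|\nabla\phi|^2d\nu_{x,t}.
\end{equation}
With $S_x=\ric+\hess f_x-\frac g{2|t|}$, Perelman's monotonicity formula \cite{Per} gives
\begin{equation}\label{eq:W}
\cW_x(1)-\cW_x(20)=\int_{-20}^{-1}2|t|\int_M|S_x|^2d\nu_{x,t}\,dt.
\end{equation}

\subsection{Gradient shrinking Ricci solitons}
A soliton function at scale $\tau$ on a complete manifold $(N,g)$ is a function $f$ with $\ric+\hess f=\frac g{2\tau}$. Then $\tau(\scal+|\nabla f|^2)-f$ is constant. For $\tau=1$, the induced flow is $|t|\varphi_t^*g$, where $\varphi_t$ is generated by $|t|^{-1}\nabla f$ and $\varphi_{-1}=\mathrm{id}$.

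Suppose that $(4\pi|t|)^{-n/2}e^{-f}$ solves the conjugate heat equation along a Ricci flow, and that $f(\cdot,t)$ is a soliton function at scale $|t|$ for $t$ in an interval. The traced soliton equation then gives $\partial_tf=|\nabla f|^2$. So $\partial_t(|t|f)+|t|\scal$ is constant in space, that is,
\begin{equation}\label{eq:df}
\partial_t\,d(|t|f)=-|t|\,d\scal.
\end{equation}

\begin{lemma}\label{lem:translate}
Let $f_0,\dots,f_m$ be soliton functions at scale $1$ on $(N,g)$, and let $l$ be the dimension of the span of the forms $d(f_i-f_0)$. Then $N=N'\times\R^l$ isometrically, and
\[
f_i(y,z)=f'(y)+\tfrac14|z-z_i|^2+c_i
\]
for some $f'\in C^\infty(N')$, $z_i\in\R^l$ and $c_i\in\R$. All the $f_i$ induce the same flow, and the translations of $\R^l$ are isometries of it at all times.
\end{lemma}

\begin{proof}
The functions $f_i-f_0$ have zero Hessian. They therefore split off a factor $\R^l$ and are affine functions of its coordinates $z^a$. The soliton equation gives $d(\partial_{z^a}f_0)=\frac12dz^a$. This is the formula for $f_0$, and the others follow by completing the square. Each $f_i$ induces the product of the static $\R^l$ with the flow induced by $f'$.
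\end{proof}

\section{The heat equation under a Type I bound}\label{sec:heat}

\subsection{Energy and Hessian}
By \eqref{eq:RF}, \eqref{eq:bochner} and Kato's inequality, $|t|^E|\hess u|$ is a subsolution for some $E=E(n,C_I)>0$ whenever $u$ is a solution. Hence
\begin{equation}\label{eq:hess}
|t|^E|\hess u|(\cdot,t)\le|t_0|^EP_{t_0,t}\big(|\hess u|(\cdot,t_0)\big),\qquad t_0\le t<0.
\end{equation}
In particular, $|t|^E\|\hess u\|_{L^2(\nu_{p,t})}$ is non-increasing in $t$.

Let $X_s$ be the space of solutions on $M\times[-s^2,0]$ with initial value in $H^1(M)$, modulo constants. On it we consider the quadratic forms
\begin{align*}
\cD_s(u)&=\int_M|\nabla u|^2d\nu_{p,-s^2},\\
\aD_s(u)&=\frac4{3s^2}\int_{-s^2}^{-s^2/4}\int_M|\nabla u|^2d\nu_{p,t}\,dt,\\
\cH_s(u)&=2\int_{-s^2}^{-s^2/4}\int_M|\hess u|^2d\nu_{p,t}\,dt.
\end{align*}
The first makes $X_s$ a Hilbert space. By \eqref{eq:bochner}, $\cD_s(u)$ and $\aD_s(u)$ are non-decreasing in $s$, and
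\begin{equation}\label{eq:loss}
\cD_s-\cH_s=\cD_{s/2}\le\aD_s\le\cD_s.
\end{equation}
With $C_0=16^E$, the monotonicity noted after \eqref{eq:hess} gives
\begin{align}
\cH_{s'}(u)&\le C_0\cH_s(u)\qquad\text{for }s/2\le s'\le s,\label{eq:next}\\
s^2\|\hess u\|^2_{L^2(\nu_{p,-s^2/4})}&\le C_0\cH_s(u).\label{eq:slice}
\end{align}

\subsection{Concentration and change of base point}

\begin{lemma}\label{lem:conc}
There is $A=A(n,C_I)$ such that, for all $x\in M$ and $t<0$,
\[
\int_Me^{d_t(x,\cdot)^2/(9|t|)}d\nu_{x,t}\le e^{A^2/9},\qquad\int_Md_t(x,\cdot)^2d\nu_{x,t}\le A^2|t|.
\]
\end{lemma}

\begin{proof}
Perelman's Lemma 8.3(a) in \cite{Per} (see also \cite{KL}) states that if $\ric\le(n-1)K$ on $B(x,t,r_0)$, then $\Box d_t(x,\cdot)\ge-(n-1)(\frac23Kr_0+r_0^{-1})$ outside this ball, in the barrier sense. Take $r_0=\sqrt{|t|}$. For some $a=a(n,C_I)\ge2$, the function $\rho=d_t(x,\cdot)-a\sqrt{|t|}$ then satisfies $\Box\rho\ge0$ wherever $\rho\ge0$.

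Fix $\tau>0$ and let $G(\rho,t)=(\tau-t)^{-1/2}e^{\rho^2/(4(\tau-t))}$. This function is even in $\rho$, increasing for $\rho\ge0$, and satisfies $G_t=G_{\rho\rho}>0$. So $G(\rho_+,t)$ is a supersolution on $M\times[-\tau,0)$ in the barrier sense. By the maximum principle and \eqref{eq:dual},
\[
(2\tau)^{-1/2}\int_Me^{\rho_+^2/(8\tau)}d\nu_{x,-\tau}\le G(0,0)=\tau^{-1/2}.
\]
Since $d_{-\tau}(x,\cdot)^2/9\le\rho_+^2/8+a^2\tau$, the first estimate holds with $A^2=9(a^2+1)$. The second follows by Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:change}
Let $\psi\ge0$ be a solution, continuous on $M\times[t_0,0]$, where $t_0\le-16$. If $d_{-1}(p,x)\le R$ and $t\in[-1,-\varepsilon]$, then
\[
\|\psi\|_{L^4(\nu_{p,t})}\le C(n,C_I|R,\varepsilon)\,\|\psi\|_{L^2(\nu_{x,t_0})}.
\]
\end{lemma}

\begin{proof}
We first recall the proof of Wang's Harnack inequality \cite{Wang}; see \cite{CT} for evolving metrics. Given $y,z\in M$, let $c:[t_0,t]\to M$ be a minimizing $g(t)$-geodesic from $z$ to $y$, of speed $w=d_t(y,z)/(t-t_0)$. The function $\Phi(\sigma)=P_{\sigma,t}(\psi(\cdot,\sigma)^2)(c(\sigma))$ satisfies
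\[
\Phi'(\sigma)\le P_{\sigma,t}\big(-2|\nabla\psi|^2+2w\psi|\nabla\psi|\big)(c(\sigma))\le\tfrac12w^2\Phi(\sigma).
\]
Since $t-t_0\ge15$, it follows that
\[
\psi(y,t)^2e^{-d_t(y,z)^2/30}\le P_{t_0,t}(\psi(\cdot,t_0)^2)(z).
\]
Integrate in $z$ against $\nu_{x,t}$. Jensen's inequality, Lemma \ref{lem:conc} and \eqref{eq:dual} give
\[
\psi(y,t)^2\le e^{(d_t(y,x)+A)^2/30}\,\|\psi\|^2_{L^2(\nu_{x,t_0})}.
\]
By the curvature bound, $d_t(p,x)\le C(n,C_I|\varepsilon)R$. Therefore
\[
\psi(y,t)^4\le Ce^{d_t(y,p)^2/9}\|\psi\|^4_{L^2(\nu_{x,t_0})},
\]
and Lemma \ref{lem:conc} at $p$ completes the proof, as $|t|\le1$.
\end{proof}

Taking $x=p$ and using \eqref{eq:hess}, we get for every smooth solution on $M\times[-16,0]$
\begin{equation}\label{eq:L4}
\|\hess u\|_{L^4(\nu_{p,t})}\le C(n,C_I|\varepsilon)\|\hess u\|_{L^2(\nu_{p,-16})},\qquad t\in[-1,-\varepsilon].
\end{equation}

\subsection{A criterion for splitting maps}

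\begin{lemma}\label{lem:criterion}
There is $\alpha=\alpha(\varepsilon)\in(0,1/4)$ with the following property. Let $V\subset X_1$ be a $k$-dimensional subspace such that
\begin{equation}\label{eq:criterion}
\|\hess u\|^2_{L^4(\nu_{p,t})}\le\alpha\,\cD_1(u)\qquad\text{for }u\in V,\ t\in[-1,-\varepsilon].
\end{equation}
Then $\cD_1\le2\aD_1$ on $V$. Any basis of $V$ whose $\aD_1$-Gram matrix is entrywise $\alpha$-close to the identity is a $(k,\varepsilon)$-splitting map around $p$ at scale $1$.
\end{lemma}

\begin{proof}
Let $u\in V$ with $\cD_1(u)=1$, and let $t\in[-1,-\varepsilon]$. By \eqref{eq:bochner}, $m(t)=\int|\nabla u|^2d\nu_{p,t}$ lies in $[1-2\alpha,1]$, and hence so does $\aD_1(u)$. Put $y=\||\nabla u|^2-m(t)\|_{L^2(\nu_{p,t})}$. By \eqref{eq:poincare} and Cauchy--Schwarz,
\[
y^2\le8\int_M|\hess u|^2|\nabla u|^2d\nu_{p,t}\le8\alpha(y+1),
\]
so $y\le C\sqrt\alpha$ with $C$ universal. By homogeneity,
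\[
\big\||\nabla u|^2-\aD_1(u)\big\|_{L^2(\nu_{p,t})}\le C\sqrt\alpha\,\aD_1(u)\qquad\text{for all }u\in V.
\]
For small $\alpha$, the choice $u=v^a\pm v^b$ gives the gradient condition for the basis $v$. The Hessian condition follows from \eqref{eq:criterion}.
\end{proof}

\section{Limits of almost selfsimilar Ricci flows}\label{sec:limits}

Consider pointed flows $(M_j,g_j(t),p_j)$ satisfying \eqref{eq:RF} on $(-2\delta_j^{-2},0]$, with $\delta_j\to0$. By Perelman's non-collapsing estimate \cite[\S4]{Per}, unit balls at time $-1$ have volume at least $\kappa=\kappa(n,C_I,\Lambda)>0$. By Hamilton's compactness theorem \cite{Ham}, a subsequence converges smoothly to a complete flow $(M_\infty,g_\infty(t),p_\infty)_{t<0}$ with the same curvature and volume bounds. We pass to further subsequences without comment.

\begin{lemma}\label{lem:limit}
Let $x_j\in M_j$ converge to $x\in M_\infty$.
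\begin{enumerate}
\item The functions $f_{x_j}$ converge smoothly on compact subsets of $M_\infty\times(-\infty,0)$ to a function $f$. The limit measures $\nu_t$ have mass one, and $\int d_t(x,\cdot)^2d\nu_t\le A^2|t|$.
\item If $\cW_{x_j}(1)-\cW_{x_j}(20)\to0$, then $f(\cdot,t)$ is a soliton function at scale $|t|$ for $t\in[-20,-1]$.
\item If $g_j$ is $(k,\varepsilon_j)$-selfsimilar around $x_j$ at scale $1$, with $\varepsilon_j\to0$, then $g_\infty$ is $k$-selfsimilar around $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernels are positive and have mass one, so they subconverge smoothly by interior parabolic estimates. By Lemma \ref{lem:conc} no mass is lost, and the moment bound passes to the limit. The limit kernel is then positive by the strong maximum principle. This proves (1), and (2) follows from \eqref{eq:W}.

In (3), the models $(\tilde M_j,\tilde g_j(t),\tilde q_j)$ of Definition \ref{def:ss} also converge to $(M_\infty,g_\infty(t),x)$. Add constants to their soliton functions $\tilde f_j$ and to their $k$ Euclidean coordinates so that all vanish at $\tilde q_j$. At time $-1$ we have $\tilde f_j\ge0$, $\nabla\tilde f_j(\tilde q_j)=0$ and $\hess\tilde f_j=\frac12\tilde g_j-\ric$, while the coordinates have parallel orthonormal gradients. So all these functions subconverge smoothly. We obtain a factor $\R^k$ and a soliton function $\tilde f$ with a minimum at $x$. The field $\nabla\tilde f$ is complete, because $\hess\tilde f$ is bounded. Hence the identities $\tilde g_j(t)=|t|\varphi_{j,t}^*\tilde g_j(-1)$ pass to the limit.
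\end{proof}

The next lemma serves only to make $\theta$ independent of $R$.

\begin{lemma}\label{lem:recenter}
There is $R_0=R_0(n,C_I,\Lambda)$ with the following property. If $g_\infty$ is $k$-selfsimilar around $q$ and $\cW_{p_j}(1)-\cW_{p_j}(20)\to0$, then an isometry of the flow $g_\infty$ takes $q$ into $B(p_\infty,-1,R_0)$.
\end{lemma}

\begin{proof}
We work at time $-1$. Let $f$ and $\nu$ be the limits of $f_{p_j}$ and $\nu_{p_j,-1}$, so that $f$ is a soliton function. By Lemma \ref{lem:translate}, a translation takes $q$ to a minimum point $q'$ of $f$. The ball of radius $2A$ around $p_\infty$ has $\nu$-measure at least $3/4$ and volume at most $C(n,C_I)$. So the density of $\nu$ at its maximum point $q'$ is bounded below in terms of $n$ and $C_I$. Since $\nabla f(q')=0$ and $|\hess f|\le C(n,C_I)$, the density is at least $c=c(n,C_I)>0$ on the unit ball around $q'$. The moment bound now gives $c\kappa\,(d_{-1}(p_\infty,q')-1)_+^2\le A^2$.
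\end{proof}

\section{Construction of sharp splitting maps}\label{sec:construction}

\begin{proposition}\label{prop:space}
Let $\zeta>0$ and $\delta\le\delta(n,C_I,\Lambda|R,\zeta)$. If the flow is $(k,\delta^2)$-selfsimilar at scale $1$ around a point of $B(p,-1,R)$, then there is a $k$-dimensional subspace $V\subset X_1$ such that
\[
\|\hess u\|^2_{L^4(\nu_{p,t})}\le C(n,C_I,\Lambda|R,\varepsilon)\min\{\cE_1(p),\zeta\}\,\cD_1(u)
\]
for all $u\in V$ and $t\in[-1,-\varepsilon]$.
\end{proposition}

\begin{proof}
We may assume that $\zeta$ is small in terms of $n,C_I,\Lambda,R$. Write $\cE=\cE_1(p)$. The first two steps treat the case $\cE\le\zeta$.

\smallskip
\noindent\textit{1. Hessian estimate.}
Let $x_0,\dots,x_k$ attain $\cE$. By \eqref{eq:W}, there is $t_0\in[-20,-16]$ with $\sum_i\|S_{x_i}\|^2_{L^2(\nu_{x_i,t_0})}\le\cE$. For $\xi\in\R^k$, define
\[
u_\xi(\cdot,t)=\sum_{a=1}^k\xi_aP_{t_0,t}\big((f_{x_a}-f_{x_0})(\cdot,t_0)\big),\qquad
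\psi_i(\cdot,t)=P_{t_0,t}\big(|S_{x_i}|(\cdot,t_0)\big).
\]
At time $t_0$ we have $\hess u_\xi=\sum_a\xi_a(S_{x_a}-S_{x_0})$. By \eqref{eq:hess} and the $L^2$ contraction, for $t\in[t_0,0)$,
\begin{equation}\label{eq:psi}
|\hess u_\xi|\le C|t|^{-E}|\xi|\sum_{i=0}^k\psi_i,\qquad\|\psi_i\|^2_{L^2(\nu_{x_i,t})}\le\cE.
\end{equation}
Lemma \ref{lem:change}, applied to each $\psi_i$ with $x=x_i$, gives
\[
\|\hess u_\xi\|^2_{L^4(\nu_{p,t})}\le C(n,C_I|R,\varepsilon)\,\cE|\xi|^2,\qquad t\in[-1,-\varepsilon].
\]

\smallskip
\noindent\textit{2. Lower bound for the energy.}
We can take $V=\{u_\xi\}$ once we know that $\cD_1(u_\xi)\ge c|\xi|^2$ whenever $\cE,\delta\le c$, for some $c=c(n,C_I,\Lambda|R)>0$.

If there is no such $c$, we find flows with $\cE_j,\delta_j\to0$ and unit vectors $\xi_j\to\xi$ for which $u_j=u_{\xi_j}$ satisfies $\cD_1(u_j)\to0$. Pass to a limit as in Section \ref{sec:limits}. The starting times $t_j$ converge to some $t_\infty\in[-20,-16]$. Denote by $x_i$, $f_i$ and $\nu_i$ the limits of the points, of their potentials, and of their measures at time $-1$. The $f_i$ are soliton functions for $t\in[-20,-1]$, and
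\[
u_j(\cdot,t_j)\to h=\sum_a\xi_a(f_a-f_0)(\cdot,t_\infty).
\]

By Lemma \ref{lem:limit}(1), all the kernels involved have uniform positive lower bounds on compact subsets of $M_\infty\times[-20,-1]$. So \eqref{eq:psi} shows that $\partial_tu_j=\Delta u_j\to0$ in $L^2_{\rm loc}$, uniformly for $t\in[t_j,-1]$. Hence $u_j(\cdot,-1)\to h$ in $L^2_{\rm loc}$. As $\cD_1(u_j)\to0$, the function $h$ is constant. By \eqref{eq:df}, the forms $|t|\,d(f_a-f_0)$ do not depend on $t\in[-20,-1]$. They are therefore linearly dependent at $t=-1$ too.

Thus Lemma \ref{lem:translate} applies at $t=-1$ with $l\le k-1$. The $\nu_i$ all have mass one, so the translation $\Phi$ by $z_m-z_i$ takes $\nu_i$ to $\nu_m$. It moves every point $y$ by the distance $|z_i-z_m|$, whence
\[
\big|d_{-1}(x_i,x_m)-|z_i-z_m|\big|\le d_{-1}(x_i,y)+d_{-1}(x_m,\Phi(y)).
\]
The integral of the right-hand side against $\nu_i$ is at most $2A<D'$. For large $j$ this contradicts the independence of the points.

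\smallskip
\noindent\textit{3. The case $\cE>\zeta$.}
We claim that, for small $\delta$, there are $\phi^1,\dots,\phi^k\in C^\infty(M)$ such that every $\phi=\sum_a\xi_a\phi^a$ satisfies, at time $-16$,
\begin{equation}\label{eq:test}
\int_M|\nabla\phi|^2d\nu_{p,-16}\ge\tfrac12|\xi|^2,\qquad\int_M|\hess\phi|^2d\nu_{p,-16}\le\zeta|\xi|^2.
\end{equation}
Otherwise take counterexamples with $\delta_j\to0$. By Lemma \ref{lem:limit}(3), their limit splits off $\R^k$, with coordinates $z^a$. Since $g_\infty(-16)$ is complete with bounded curvature, there are compactly supported functions $\chi_m$, uniformly bounded in $C^2$, that equal $1$ on $B(p_\infty,-16,m)$. The limit measure has mass one and finite second moment. So the functions $\chi_mz^a$ satisfy \eqref{eq:test} on the limit, strictly for $\xi\ne0$, once $m$ is large. Transplanting them to $M_j$ gives a contradiction.

Let $u_\xi$ be the solution that equals $\phi$ at time $-16$. By \eqref{eq:bochner} and \eqref{eq:hess},
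\[
\cD_1(u_\xi)\ge\big(\tfrac12-C(n,C_I)\zeta\big)|\xi|^2\ge\tfrac14|\xi|^2.
\]
By \eqref{eq:L4}, the space $V=\{u_\xi\}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Proposition \ref{prop:space} with $\zeta$ so small that \eqref{eq:criterion} holds, and let $v$ be a $\aD_1$-orthonormal basis of $V$. By Lemma \ref{lem:criterion}, $v$ is a $(k,\varepsilon)$-splitting map and $\cD_1(v^a)\le2$. The proposition then gives the Hessian bound.
\end{proof}

\section{The Geometric Transformation Theorem}\label{sec:GTT}

\subsection{A gap for the heat propagator}
Define
\[
\lambda_i(s)=\min_{\substack{V\subset X_s\\ \dim V=i}}\ \max_{u\in V\setminus\{0\}}\frac{\cH_s(u)}{\cD_s(u)}\in[0,1].
\]
The restriction map $Q:X_s\to X_{s/2}$ is compact, because the heat equation on a closed manifold is smoothing. By \eqref{eq:loss}, $\cH_s$ is the quadratic form of $I-Q^*Q$. The spectral theorem gives a decomposition $X_s=V_s\oplus V_s^\perp$ with $\dim V_s=k$, orthogonal for both $\cD_s$ and $\cH_s$, such that
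\begin{equation}\label{eq:spectral}
\cH_s\le\lambda_k(s)\cD_s\ \text{ on }V_s,\qquad\cH_s\ge\lambda_{k+1}(s)\cD_s\ \text{ on }V_s^\perp.
\end{equation}

\begin{proposition}\label{prop:gap}
There is $\gamma=\gamma(n,C_I,\Lambda,\eta)\in(0,1)$ with the following property. If $\zeta>0$, $\delta\le\delta(n,C_I,\Lambda,\eta|R,\zeta)$, $s\le1$ and $(\ast)_s$ holds, then
\[
\lambda_k(s)\le C(n,C_I,\Lambda|R)\min\{\cE_s(p),\zeta\},\qquad\lambda_{k+1}(s)\ge\gamma.
\]
\end{proposition}

\begin{proof}
Rescale so that $s=1$. The first inequality follows from Proposition \ref{prop:space} with $\varepsilon=1/4$. For the second, let $R_0$ be as in Lemma \ref{lem:recenter}.

\smallskip
\noindent\textbf{Claim.} There is $\gamma=\gamma(n,C_I,\Lambda,\eta)\in(0,1)$ such that $\lambda_{k+1}(1)\ge\gamma$ whenever $\delta\le\gamma$ and, around some point of $B(p,-1,R_0)$, the flow is $(k,\gamma)$-selfsimilar and not $(k+1,\eta/2)$-selfsimilar.

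\smallskip
Suppose not. Take counterexamples with $\gamma_j\to0$, and let $q_j\to q$ be the points in question. The limit is $k$-selfsimilar around $q$. Let $u_j^1,\dots,u_j^{k+1}$ be $\cD_1$-orthonormal eigenvectors for the first $k+1$ eigenvalues, and put $u_j=\sum_a\xi_au_j^a$ for a unit vector $\xi$. By \eqref{eq:loss} and \eqref{eq:slice},
\[
\int_{M_j}|\nabla u_j|^2d\nu_{p_j,-1/4}\to1,\qquad\int_{M_j}|\hess u_j|^2d\nu_{p_j,-1/4}\to0.
\]
Applying \eqref{eq:poincare} to $|\nabla u_j|$, we get $\int(|\nabla u_j|-1)^2d\nu_{p_j,-1/4}\to0$.

After subtracting constants, the functions $u_j^a(\cdot,-1/4)$ are bounded in $H^2_{\rm loc}$, and so they subconverge in $H^1_{\rm loc}$. Their limits $u^a$ have zero Hessian and satisfy $|\sum_a\xi_a\nabla u^a|=1$ for every unit vector $\xi$. For $k=n$ this is impossible. For $k<n$ it shows that $g_\infty(-1/4)$, and hence the homothetic metric $g_\infty(-1)$, splits off $\R^{k+1}$. Then $g_j$ is $(k+1,\eta/2)$-selfsimilar around $q_j$ for large $j$. This contradiction proves the Claim.

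\smallskip
Now fix $R$. Suppose that a sequence of flows satisfies $(\ast)_1$, with $\delta_j\to0$ and points $q_j\to q$, but has $\lambda_{k+1}(1)<\gamma$. By the Claim, $q_j\ne p_j$ for large $j$, so $\cW_{p_j}(1)-\cW_{p_j}(20)\to0$. By Lemmas \ref{lem:limit} and \ref{lem:recenter}, there are $q_j'\in B(p_j,-1,R_0)$ such that $(M_j,g_j,q_j')$ and $(M_j,g_j,q_j)$ converge to isometric $k$-selfsimilar pointed flows.

For large $j$, the flow $g_j$ is therefore $(k,\gamma)$-selfsimilar around $q_j'$. It is not $(k+1,\eta/2)$-selfsimilar around $q_j'$. Indeed, composing the embedding of Definition \ref{def:ss} with the maps that realize the two convergences would make it $(k+1,\eta)$-selfsimilar around $q_j$. This contradicts the Claim.
\end{proof}

\subsection{Hessian decay}
For $u\in X_s$, let $b_s(u)$ be the $\cD_s$-distance from $u$ to $V_s$. This is a seminorm. If $\lambda_{k+1}(s)\ge\gamma$, then \eqref{eq:spectral} and $\cH_s\le\cD_s$ give
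\begin{equation}\label{eq:b}
\gamma\,b_s(u)^2\le\cH_s(u)\le b_s(u)^2+\lambda_k(s)\cD_s(u).
\end{equation}

\begin{lemma}\label{lem:step}
If $\lambda_{k+1}(s)\ge\gamma$ and $\lambda_{k+1}(s/2)\ge\gamma$, then for every $u\in X_s$
\[
b_{s/2}(u)\le\sqrt{1-\gamma}\;b_s(u)+\sqrt{C_0\gamma^{-1}\lambda_k(s)\cD_s(u)}.
\]
\end{lemma}

\begin{proof}
Write $u=\ell+w$ with $\ell\in V_s$ and $w\in V_s^\perp$. By \eqref{eq:loss} and \eqref{eq:spectral},
\[
b_{s/2}(w)^2\le\cD_{s/2}(w)\le(1-\gamma)\cD_s(w)=(1-\gamma)\,b_s(u)^2.
\]
By \eqref{eq:b}, \eqref{eq:next} and \eqref{eq:spectral},
\[
\gamma\,b_{s/2}(\ell)^2\le\cH_{s/2}(\ell)\le C_0\cH_s(\ell)\le C_0\lambda_k(s)\cD_s(u).
\]
Now use the triangle inequality.
\end{proof}

Let $v$ be a $(k,\delta)$-splitting map around $p$ at scale $1$, with $\delta\le2^{-8}$, and let $u=\sum_a\xi_av^a$. Then $u$ defines an element of $X_s$ for each $s<1$. Directly from the definition, for $s\in[1/8,1]$,
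\begin{equation}\label{eq:top}
\cH_s(u)\le2k\delta|\xi|^2,\qquad\big|\aD_s(u)-|\xi|^2\big|\le C(n)\sqrt\delta\,|\xi|^2.
\end{equation}

\begin{proposition}\label{prop:decay}
Given $\gamma\in(0,1)$, define $\theta\in(0,1)$ by $2^{-\theta}=1-\gamma/4$. There are $\zeta_0>0$ and $C$, depending only on $n,C_I,\gamma$, with the following property. Suppose that $\delta\le\zeta_0$, and that $\lambda_k(r_j)\le\zeta_0$ and $\lambda_{k+1}(r_j)\ge\gamma$ whenever $r\le r_j\le1$. Then for $s\in[r,1]$ and $u=\sum_a\xi_av^a$, $\xi\neq0$, we have $\aD_s(u)>0$ and
\begin{equation}\label{eq:decay}
\frac{\cH_s(u)}{\aD_s(u)}\le\omega(s):=C\Big(\delta s^\theta+\sum_{s\le r_j\le1}\Big(\frac s{r_j}\Big)^\theta\lambda_k(r_j)\Big).
\end{equation}
\end{proposition}

\begin{proof}
For $s\ge1/2$ this follows from \eqref{eq:top}, so assume $r<1/2$. For $j\ge1$ with $r_j\ge r$, put
\[
e_j=\lambda_k(r_j),\qquad\beta_j=\frac{b_{r_j}(u)^2}{\cD_{r_j}(u)}.
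\]
We show by induction that $\cD_{r_j}(u)>0$ and $\beta_j\le\gamma/8$, if $\zeta_0\le\gamma/8$ is small enough. For $j=1$, \eqref{eq:b} and \eqref{eq:top} give $\cD_{r_1}(u)\ge|\xi|^2/2$ and $\beta_1\le4k\delta/\gamma$.

If the assertion holds for $j$, then by \eqref{eq:loss} and \eqref{eq:b}
\begin{equation}\label{eq:keep}
\cD_{r_{j+1}}(u)\ge(1-\beta_j-e_j)\cD_{r_j}(u)\ge(1-\gamma/4)\cD_{r_j}(u).
\end{equation}
Let $r_{j+1}\ge r$. Square the inequality of Lemma \ref{lem:step}, using $(x+y)^2\le(1+\frac\gamma2)x^2+\frac3\gamma y^2$, to get
\[
b_{r_{j+1}}(u)^2\le(1-\gamma/2)\,b_{r_j}(u)^2+3C_0\gamma^{-2}e_j\cD_{r_j}(u).
\]
Since $1-\gamma/2\le(1-\gamma/4)^2$, division by \eqref{eq:keep} yields
\begin{equation}\label{eq:recursion}
\beta_{j+1}\le(1-\gamma/4)\beta_j+4C_0\gamma^{-2}e_j.
\end{equation}
This closes the induction, provided that $4C_0\gamma^{-2}\zeta_0\le\gamma^2/32$.

Iterating \eqref{eq:recursion}, we obtain
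\begin{equation}\label{eq:iterated}
\beta_j+e_j\le C\Big(\delta r_j^\theta+\sum_{i=1}^j\Big(\frac{r_j}{r_i}\Big)^\theta e_i\Big)\le C'\zeta_0.
\end{equation}
Given $s\in[r,1/2]$, choose $j$ with $r_{j+1}<s\le r_j$. By \eqref{eq:next} and \eqref{eq:b},
\[
\cH_s(u)\le C_0(\beta_j+e_j)\cD_{r_j}(u).
\]
For small $\zeta_0$, it then follows from \eqref{eq:loss} and \eqref{eq:keep} that
\[
\aD_s(u)\ge\cD_{r_{j+1}}(u)-\cH_s(u)\ge\tfrac12\cD_{r_j}(u).
\]
Since $r_j<2s$, the last two inequalities and \eqref{eq:iterated} prove \eqref{eq:decay}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:GTT}}
Choose $\zeta$, and then $\delta$, small in Proposition \ref{prop:gap}. Proposition \ref{prop:decay} then applies with $\gamma=\gamma(n,C_I,\Lambda,\eta)$. Moreover, $\bar\omega=\sup_{[r,1]}\omega\le C(\delta+\zeta)$ is as small as we wish, and
\begin{equation}\label{eq:omega}
\omega(s)\le C(n,C_I,\Lambda,\eta|R)\Big(\delta s^\theta+\sum_{s\le r_j\le1}\Big(\frac s{r_j}\Big)^\theta\cE_{r_j}(p)\Big).
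\end{equation}

The $\aD_s$-Gram matrix of $v^1,\dots,v^k$ is positive definite. Gram--Schmidt therefore gives a lower triangular $T_s$ for which $v_s=T_sv$ is $\aD_s$-orthonormal. This is the normalization in Assertion (1). Assertion (2) follows from \eqref{eq:decay} with $u=v_s^a$, and \eqref{eq:omega}.

It remains to see that $v_s$ is a splitting map. If $s\ge1/8$, then $v$ is a $(k,64\delta)$-splitting map at scale $s$, and $T_s=I+O(\sqrt\delta)$ by \eqref{eq:top}. This suffices for small $\delta$.

If $s<1/8$, let $u$ be in the span of the $v^a$. By \eqref{eq:loss} and \eqref{eq:decay} at the scales $8s,4s,2s$, we have $\cD_s(u)\ge(1-\bar\omega)^3\cD_{8s}(u)$. Hence the rescaled form of \eqref{eq:L4}, together with \eqref{eq:slice}, gives
\begin{equation}\label{eq:final}
s^2\|\hess u\|^2_{L^4(\nu_{p,t})}\le C\cH_{8s}(u)\le C(n,C_I|\varepsilon)\,\bar\omega\,\cD_s(u)
\end{equation}
for $t\in[-s^2,-\varepsilon s^2]$. For small $\bar\omega$, this is condition \eqref{eq:criterion} at scale $s$. By Lemma \ref{lem:criterion}, $v_s$ is a $(k,\varepsilon)$-splitting map at scale $s$. \qed

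\section{Non-degeneration of splitting maps}\label{sec:nondeg}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
For $s\ge1/8$ we have already noted that $v$ is a $(k,64\delta)$-splitting map. Let $r\le s<1/8$. Summing the geometric series in \eqref{eq:omega} gives
\[
\omega(s)+\sum_{s\le r_j\le1}\omega(r_j)\le C\Big(\delta+\sum_{r\le r_j\le1}\cE_{r_j}(p)\Big)\le2C\delta.
\]
For $u=\sum_a\xi_av^a$, it follows from \eqref{eq:loss}, \eqref{eq:decay} and the monotonicity of $\aD_s$ that
\begin{align*}
0\le\aD_{1/2}(u)-\aD_s(u)&\le\cD_{1/2}(u)-\cD_{s/2}(u)\\
&\le\cH_s(u)+\sum_{s\le r_j\le1/2}\cH_{r_j}(u)\le2C\delta\,\aD_{1/2}(u).
\end{align*}
By \eqref{eq:top}, the $\aD_s$-Gram matrix of $v$ is therefore $I+O(\sqrt\delta)$, uniformly in $s$. In view of \eqref{eq:final}, Lemma \ref{lem:criterion} applies to $v$ itself at scale $s$.
\end{proof}

\end{document}
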